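\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\pol}{{\EuScript K}}
\newcommand{\p}{{\EuScript P}}
\newcommand{\Ss}{{\EuScript S}}
\newcommand{\Ff}{{\EuScript F}}
\newcommand{\Bb}{{\EuScript B}}
\newcommand{\Cc}{{\EuScript C}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\pp}{\operatorname{p}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\ol}{\overline}
\newcommand{\veps}{\varepsilon}
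\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\begin{document}

\title[Complements of finite unions of convex polyhedra]{On complements of finite unions of convex polyhedra as polynomial images of $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fernando and Ueno proved that the complement of a convex polyhedron of $\R^n$ and the complement of its interior are polynomial images of $\R^n$, unless the polyhedron disconnects $\R^n$. We remove the convexity hypothesis. For every piecewise linear set $\Ss$ of dimension $n\geq2$, such as the complement of a finite union of convex polyhedra, we determine the least $N$ for which $\Ss$ is a polynomial image of $\R^N$. It is $n$, $n+1$ or $+\infty$, each case is characterized, and an algorithm decides which one occurs. A closed piecewise linear set of dimension $n$ that is a polynomial image of some Euclidean space is already a polynomial image of $\R^n$. The main tool is a criterion, in terms of nested boxes, for the existence of polynomial paths of bounded degree from the points of $\Ss$ to infinity.
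\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{s1}

A set $\Ss\subset\R^n$ is a \emph{polynomial image of $\R^N$} if $\Ss=f(\R^N)$ for a map $f:\R^N\to\R^n$ with polynomial components. Let $\pp(\Ss)$ be the least such $N$, and put $\pp(\Ss):=+\infty$ if there is none. Gamboa \cite{g} asked which semialgebraic sets arise in this way. Work on his question has followed two lines.

\vspace*{1mm}
\noindent\emph{Obstructions.} A polynomial image is connected by analytic paths, a property that characterizes the Nash images of Euclidean spaces \cite{f}. Its set of points at infinity is connected \cite{fu1}. If $\pp(\Ss)=\dim(\Ss)$, then Jelonek's results on non-proper maps \cite{j} restrict the shape of $\cl(\Ss)\setminus\Ss$, see \cite{fg}.

\vspace*{1mm}
\noindent\emph{Constructions.} Most sets known to be polynomial images come from a single convex polyhedron. After the cases of polygons \cite{u}, compact polyhedra \cite{fu2} and dimension three \cite{fu3}, Fernando and Ueno obtained the following result. A \emph{layer} is the region between two parallel hyperplanes.

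\begin{thm}[{\cite{fu2,fu4}}]\label{known}
Let $n\geq2$ and let $\pol\subsetneq\R^n$ be an $n$-dimensional convex polyhedron other than a layer. Then $\pp(\R^n\setminus\pol)=\pp(\R^n\setminus\Int(\pol))=n$.
\end{thm}

The values $\pp(\pol)$ and $\pp(\Int(\pol))$ were found later by Fernando, Gamboa and Ueno \cite{fgu}. For compact unions of $n$-dimensional convex polyhedra, connectedness by analytic paths is the only condition for being a polynomial image of a closed ball \cite{fu5}. Images of $\R^N$ behave differently. The complement of three disjoint convex polygons can be connected, contain a half-plane, and still have $\pp=+\infty$, whereas shortening one of the polygons gives $\pp=2$ (Example~\ref{ex1}). In this article we solve the problem for any number of convex polyhedra, in any position and any dimension.

\subsection{Main results}
A set $\Ss\subset\R^n$ is \emph{piecewise linear} if it is a finite boolean combination of half-spaces. This class contains $\R^n\setminus\bigcup_k\pol_k$ and $\R^n\setminus\bigcup_k\Int(\pol_k)$ for all convex polyhedra $\pol_1,\ldots,\pol_r$. If such a set is a polynomial image, its Zariski closure is irreducible, hence an affine subspace. We therefore assume throughout that \emph{$\Ss\subset\R^n$ is piecewise linear of dimension $n\geq2$}.

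Choose equations $h_1,\ldots,h_m$ of distinct hyperplanes, whose linear parts $\vec h_i$ span the dual of $\R^n$, such that $\Ss$ is a union of \emph{cells}. A cell is a non-empty set obtained by prescribing the sign of every $h_i$. Open cells are called \emph{chambers}, and $\sigma_i(\p)$ is the sign of $h_i$ on the chamber $\p$. A chamber is \emph{wide} if its recession cone has dimension $n$.

Fix a wide chamber $\p_0\subset\Ss$. An \emph{exit} from $p\in\Ss$ is a polynomial path $\gamma$ such that
$$
\gamma(0)=p,\qquad\gamma([0,+\infty[)\subset\Ss,\qquad\lim_{t\to+\infty}\sigma_i(\p_0)h_i(\gamma(t))=+\infty\quad\text{for all $i$.}
$$
In Definition~\ref{free} we introduce the \emph{free points} of $\Ss(\K)$, where $\K$ is a real closed extension of $\R$ with infinitesimals. Roughly, a point is free if a box around it can be inflated inside $\Ss$ until it reaches $\p_0$. The definition involves no polynomial paths or maps, only signs and orders of magnitude of the $h_i$.

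\begin{thm}\label{main1}
The following assertions are equivalent.
\begin{itemize}
\item[(i)] $\pp(\Ss)<+\infty$.
\item[(ii)] $\pp(\Ss)\leq n+1$.
\item[(iii)] For some wide chamber $\p_0\subset\Ss$ and some $d$, every point of $\Ss$ has an exit of degree $\leq d$.
\item[(iv)] For some wide chamber $\p_0\subset\Ss$, every point of $\Ss(\K)$ is free.
\end{itemize}
\end{thm}

A \emph{missing facet} is a pair $(\p,\Ff)$ formed by a chamber $\p\subset\Ss$ and an $(n-1)$-dimensional cell $\Ff\subset\cl(\p)$ disjoint from $\Ss$. It is \emph{ruled} if there is $d$ with the following property: for $a$ in a dense subset of $\Ff$, some sequence of exits of degree $\leq d$ from points of $\p$ converges coefficientwise to a non-constant path that starts at $a$ and lies in the hyperplane spanned by $\Ff$.

\begin{thm}\label{main2}
The set $\Ss$ is a polynomial image of $\R^n$ if and only if, for some wide chamber $\p_0\subset\Ss$, every point of $\Ss(\K)$ is free and every missing facet is ruled. In particular, if $\Ss$ is closed and $\pp(\Ss)<+\infty$, then $\pp(\Ss)=n$.
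\end{thm}

These conditions involve no a priori bound on the degrees, so Tarski's algorithm does not apply to them directly. The description by boxes overcomes this difficulty.

\begin{thm}\label{main3}
There is an algorithm that computes $\pp(\Ss)\in\{n,n+1,+\infty\}$ from a description of $\Ss$ by linear inequalities with real algebraic coefficients.
\end{thm}

We estimate neither the degrees of the maps nor the complexity of the algorithm.

\subsection{Full picture}
Table~\ref{tabla} collects the results. Theorem~\ref{known} and the representations as images of $\R^n$ in \cite{fgu} follow from Theorem~\ref{main2} by a short verification (Corollary~\ref{cor}). All three values in the last row occur for complements of three disjoint convex polygons.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|l|}
\hline
$\Ss$&$\pp(\Ss)$&cases determined by\\ \hline
$\R^n\setminus\pol$, $\R^n\setminus\Int(\pol)$&$n,\ +\infty$&\cite{fu2,fu4}\\ \hline
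$\pol$&$n,\ +\infty$&\cite{fgu}\\ \hline
$\Int(\pol)$&$n,\ n+1,\ +\infty$&\cite{fgu}\\ \hline
closed piecewise linear&$n,\ +\infty$&Theorems \ref{main1}--\ref{main3}\\ \hline
piecewise linear&$n,\ n+1,\ +\infty$&Theorems \ref{main1}--\ref{main3}\\ \hline
\end{tabular}
\vspace{2mm}
\caption{Piecewise linear sets of dimension $n\geq2$}\label{tabla}
\end{table}

\subsection{Structure of the article}
Section~\ref{s2} introduces boxes and free points. In Section~\ref{s3} we show that the free points are those that have an exit. In Section~\ref{s4} we glue families of exits into one polynomial map and prove Theorem~\ref{main1}. Theorem~\ref{main2} is proved in Section~\ref{s5}. Section~\ref{s6} contains the proof of Theorem~\ref{main3} and the examples.

\section{Preliminaries on exits and boxes}\label{s2}

We use the transfer principle, semialgebraic choice and cylindrical decomposition without further reference, see \cite{bcr}. Write $h_*:=h_1\cdots h_m$. For a scalar or vector polynomial $q=\sum_kq_kt^k$ put $\osc(q):=\max_{k\geq1}|q_k|$.

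\subsection{Infinitesimals}
Fix a $(2^{\aleph_0})^+$-saturated real closed field $\K\supset\R$. Saturation is used in two ways. First, if $X$ is a real semialgebraic set and the extensions to $\K$ of a family of real semialgebraic sets cover $X(\K)$, then finitely many of them cover $X$. Second, for each subfield $k$ of cardinality $\leq2^{\aleph_0}$ there are positive elements of $\K$ that are \emph{infinitesimal over $k$}, that is, smaller than all positive elements of $k$. We often write $\Ss$ and $\p$ for $\Ss(\K)$ and $\p(\K)$. Exits over $\K$ are defined as over $\R$, and their time variable ranges over $\K$.

We write $a\lesssim b$ if $|a|\leq M|b|$ for some real $M$, $a\asymp b$ if $a\lesssim b\lesssim a$, and $a\ll b$ if $b\lesssim a$ fails. The class of $a\neq0$ under $\asymp$ is its \emph{order}. Let $\Oo:=\{a\lesssim1\}$ and $\mm:=\{a\ll1\}$, and let $\ol a\in\Oo/\mm=\R$ be the standard part of $a\in\Oo$. As $\Oo/\mm=\R$, in a finite-dimensional $\R$-subspace of $\K$ every family of elements of pairwise distinct orders extends to a basis with the same property. The constants $\veps,\delta,M$ are always positive real numbers.

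\subsection{Exits}
The first lemma changes the direction in which a path leaves.

\begin{lem}\label{push}
Let $\gamma$ be a polynomial path over $\R$ or $\K$ with $\gamma([0,+\infty[)\subset\Ss$ and $h_*\circ\gamma\neq0$. Let $u\in\R^n\setminus\{0\}$ satisfy $\gamma(t)+[0,+\infty[\,u\subset\Ss$ for all large $t$, and let $D>\deg(\gamma)$. For all small $\iota>0$ in the ground field, the path $\gamma+\iota t^D(h_*\circ\gamma)^2u$ maps $[0,+\infty[$ into $\Ss$. Its leading coefficient is a positive multiple of $u$.
\end{lem}
\begin{proof}
The hypothesis takes care of $t\geq T$, for some $T$ independent of $\iota$. Each $h_i\circ\gamma$ gets multiplied by $1+\iota q_i$, where $q_i$ is a polynomial. So no sign changes on $[0,T]$ if $\iota$ is small.
\end{proof}

\subsubsection{}\label{refine}
Suppose that we add hyperplanes to our family. Choose $u$ in the interior of the recession cone of $\p_0$ and parallel to none of them. The new chamber that contains $tu$ for large $t$ is wide and lies in $\p_0$. Exits for the new data are exits for the old data. By Lemma~\ref{push}, an old exit becomes a new one after an arbitrarily small change of its coefficients.

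\subsubsection{}\label{fd}
Let $(\p,\Ff)$ be a missing facet with $\Ff\subset\{h=0\}$, where $h$ is one of the $h_i$. Let $\Ff_d$ be the semialgebraic set of points $a\in\Ff$ such that for each $\eta>0$ there is an exit $\gamma$ of degree $\leq d$ with
\begin{equation}\label{graze}
\gamma(0)\in\p,\qquad|\gamma(0)-a|\leq\eta,\qquad\osc(\gamma)=1,\qquad\osc(h\circ\gamma)\leq\eta.
\end{equation}
Rescaling time shows that the facet is ruled if and only if some $\Ff_d$ is dense in $\Ff$. Call $a\in\Ff(\K)$ \emph{generic} if it lies in no proper real algebraic subset of $\{h=0\}$. By saturation, \emph{the facet is ruled if and only if each generic point lies in some $\Ff_d(\K)$}.

The second part of the next lemma takes limits of images of lines, as in the study of non-properness sets in \cite{j,jl}.

\begin{lem}\label{nec}
Let $\Ss=f(\R^N)$ with $f$ polynomial. For some wide chamber $\p_0\subset\Ss$, every point of $\Ss$ has an exit of degree $\leq\deg(f)$. If $N=n$, every missing facet is ruled for the same $\p_0$.
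\end{lem}
\begin{proof}
No $h_i\circ f$ is constant. Pick $z\in\R^N$ at which none of their leading forms vanishes. Then $h_i(f(x+tz))$ tends to $\pm\infty$ with a sign independent of $x$. These signs define a chamber $\p_0\subset\Ss$. It is wide, because $f(tz)-f(0)$ is interior to its recession cone for large $t$. Each path $f(x+tz)$ is an exit.

Let $N=n$ and let $J$ be the set of finite limits of $f(x_k)$ with $|x_k|\to\infty$. It is a projection of the frontier of the graph of $f$ in ${\mathbb S}^n\times\R^n$, so $\dim(J)<n$. With the notation of \ref{fd}, we get $J\subset\{hg=0\}$ for a polynomial $g$ that is not identically zero on $\{h=0\}$. Let $a\in\Ff$ with $g(a)\neq0$, and choose $x_k$ with $f(x_k)\in\p$ and $f(x_k)\to a$. As $a\notin\Ss$, we have $|x_k|\to\infty$. Choose $\rho_k>0$ such that the exit $f(x_k+\rho_ktz)$ has $\osc=1$. A subsequence converges to a non-constant path $\beta$ with $\beta(0)=a$. The sequence $x_k+\rho_ktz$ is bounded for at most one $t$, and $\beta(t)\in J$ for all other $t$. Since $g(\beta(0))\neq0$, we conclude $h\circ\beta=0$.
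\end{proof}

\subsection{Boxes}
A \emph{box} is a set $\Bb=c+\vec\Bb\subset\K^n$, where
$$
\vec\Bb=\{y\in\K^n:\ \vec h_i(y)\lesssim r_i\text{ for all }i\},\qquad r_1,\ldots,r_m>0.
$$
Any point of $\Bb$ serves as its \emph{center} $c$. Select $n$ independent forms $\vec h_i$ greedily, by increasing $r_i$, and take the dual basis. This gives a real basis $v_1,\ldots,v_n$ and \emph{radii} $\rho_1\geq\cdots\geq\rho_n>0$ with $\vec\Bb=\bigoplus_j\Oo\rho_jv_j$. Any such real basis is a \emph{system of axes} of $\Bb$. The coordinates $y=c+\sum_jy_j\rho_jv_j$ identify $\Bb$ and $\vec\Bb$ with $\Oo^n$. They provide a maximum norm $|\cdot|_\Bb$ on $\vec\Bb$ and a reduction $y\mapsto\ol y\in\R^n$. A polynomial path $\gamma$ \emph{has coefficients in $\Bb$} if $\gamma-c\in\vec\Bb[t]$.

The \emph{width} of a real affine function $h$ is $\wid_\Bb(h):=\rho_j$, where $j$ is the first index with $\vec h(v_j)\neq0$. Constants have width $0$. Put $\|h\|_\Bb:=|h(c)|+\wid_\Bb(h)$. The orders of these quantities depend only on $\Bb$, and $\vec\Bb$ is determined by the widths of the $h_i$. The function $h_i/\|h_i\|_\Bb$ reduces to a non-zero real affine function $h_i^\Bb$. Let $I(\Bb)$ be the set of $i$ such that $\{h_i=0\}$ meets $\Bb$. Equivalently, $\wid_\Bb(h_i)\asymp\|h_i\|_\Bb$, or $h_i^\Bb$ is not constant.

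A point $y\in\Bb$ is \emph{deep} in a chamber $\p$ if $\sigma_i(\p)h_i^\Bb(\ol y)>0$ for all $i$. The chamber is \emph{visible} in $\Bb$ if it has a deep point.

\begin{define}
Let $I\subset I(\Bb)$. Two chambers $\p,\p'$, possibly equal, are \emph{$I$-twins in $\Bb$} if there are a system of axes $v_1,\ldots,v_n$ and signs $\epsilon_1,\ldots,\epsilon_n$ with the following property. For $i\in I$, if $j$ is the first index with $\vec h_i(v_j)\neq0$, then $\vec h_i(v_j)$ has sign $\sigma_i(\p)$ and $\vec h_i(\epsilon_jv_j)$ has sign $\sigma_i(\p')$.
\end{define}

\begin{lem}\label{twin}
Let $I\subset I(\Bb)$ and $\beta\in\R[t,t^{-1}]^n$. Suppose that for $i\in I$ and small $t>0$ the linear part of $h_i^\Bb$ has sign $\sigma_i(\p)$ at $\beta(t)$ and sign $\sigma_i(\p')$ at $\beta(-t)$. Then $\p,\p'$ are $I$-twins in $\Bb$.
\end{lem}
\begin{proof}
Group the axes into blocks whose radii have the same order. Each $h_i^\Bb$ with $i\in I$ depends only on the coordinates of the first block on which $\vec h_i$ is not zero. In each block, list the coefficients of the corresponding component of $\beta$ by increasing exponent, discard those that depend linearly on earlier ones, and complete to a basis of the block. Take these vectors as axes, and give the sign $(-1)^k$ to the coefficient of $t^k$.
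\end{proof}

If only the condition at $\beta(t)$ holds, the path $\beta(t^2)$ shows that $\p$ is its own $I$-twin.

\subsection{Free points}
For boxes $\Bb'\subset\Bb$ and an integer $C\geq1$, write $\Bb'\prec_C\Bb$ if there is $\Theta\gg1$ with
\begin{equation}\label{prec}
\Theta\vec\Bb'\subset\vec\Bb\subset\Theta^C\vec\Bb'\qquad\text{and}\qquad\|h_i\|_{\Bb'}\asymp\|h_i\|_\Bb\ \text{ for all }i\notin I(\Bb').
\end{equation}
Thus all widths grow at comparable logarithmic rates, and no new hyperplane is met before the scale of $\Bb$. A pair of chambers $\p,\p'\subset\Ss$ \emph{stretches} from $\Bb'$ to $\Bb$ if $\Bb'\prec_C\Bb$ for some $C$ and, in each of the two boxes, $\p$ and $\p'$ are visible and are $I(\Bb')$-twins.

\begin{define}\label{free}
Consider for every box $\Bb$ an equivalence relation $\sim_\Bb$ on the chambers contained in $\Ss$ and visible in $\Bb$. We take the smallest such family for which $\p\sim_\Bb\p'$ in the following two cases.
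\begin{itemize}
\item[(L1)] There is $c\in\Bb\cap\Ss$ such that, for $I:=\{i:h_i(c)=0\}$, the chambers $\p,\p'$ are $I$-twins in $\Bb$, and $h_i^\Bb(\ol c)$ is non-zero of sign $\sigma_i(\p)=\sigma_i(\p')$ for $i\notin I$.
\item[(L2)] The pair $\p,\p'$ stretches from some $\Bb'$ to $\Bb$, and $\p\sim_{\Bb'}\p'$.
\end{itemize}
The \emph{free pairs} $(\Bb,\p)$, with $\p\subset\Ss$ visible in $\Bb$, are generated by the following rules.
\begin{itemize}
\item[(F1)] If $I(\Bb)=\{1,\ldots,m\}$ and $\p_0$ is its own $I(\Bb)$-twin in $\Bb$, then $(\Bb,\p_0)$ is free.
\item[(F2)] If $\p\sim_\Bb\p'$ and $(\Bb,\p')$ is free, then so is $(\Bb,\p)$.
\item[(F3)] If the pair $\p,\p$ stretches from $\Bb$ to $\Bb^+$ and $(\Bb^+,\p)$ is free, then so is $(\Bb,\p)$.
\end{itemize}
A point of $\Ss(\K)$ is \emph{free} if it lies in $\Bb\cap\cl(\p)$ for some free pair $(\Bb,\p)$. We say \emph{$C$-free} if a single constant $C$ serves in the whole derivation.
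\end{define}

Rule (L1) describes a crossing through a point of $\Ss$. Rule (L2) makes a passage found at a small scale available at a larger one, provided that its two sides can be prolonged like the two ends of a polynomial path.

\begin{lem}\label{inv}
Let $1,x_1,\ldots,x_n\in\K$ be positive of pairwise distinct orders, and let $\psi$ be the $\R$-linear map on their span $V$ that fixes $1$ and multiplies each $x_l$ by a positive real number. If $c\in V^n$ and $(c+\vec\Bb,\p)$ is free, then so is $(\psi(c)+\vec\Bb,\p)$.
\end{lem}
\begin{proof}
A derivation involves finitely many points: centers, deep points and the points in (L1). Complete the given elements to a basis, with distinct orders, of a space that contains the coordinates of all these points. Extend $\psi$ by the identity on the new basis elements. Then $\psi$ preserves signs and orders and commutes with real affine functions. The rules involve the points only through the signs and orders of the elements $h_i(y)$ and $\vec h_i(y-y')$. So we may apply $\psi$ to all of them and keep the widths.
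\end{proof}

\section{Exits and free points}\label{s3}

\subsection{From exits to free pairs}
Let $\gamma$ be a polynomial path over $\K$ of degree $\leq d$ such that no $h_i\circ\gamma$ is constant. Let $\Bb(\gamma)$ be the box of center $\gamma(0)$ with $r_i:=\osc(h_i\circ\gamma)$. Then $\gamma$ has coefficients in $\Bb:=\Bb(\gamma)$ and $\wid_\Bb(h_i)\asymp r_i$. The real polynomial $h_i^\Bb\circ\ol\gamma$ is non-zero, and its complex roots are the standard parts of the finite roots of $h_i\circ\gamma$ in $\K[\sqrt{-1}]$. In particular, $i\in I(\Bb)$ if and only if $h_i\circ\gamma$ has a finite root. By a \emph{root} we mean a root of $h_*\circ\gamma$. We follow the tree of clusters of roots, as is usual in non-archimedean geometry.

\subsubsection{}\label{zoom}
\emph{Let $t_1\in\Oo$ and $0<\rho\ll1$, and suppose that every root $z$ with $|z-t_1|\ll1$ satisfies $|z-t_1|\lesssim\rho$. Let $\Bb'$ be the box of $\theta\mapsto\gamma(t_1+\rho\theta)$. Then $\Bb'\prec_d\Bb$ and $I(\Bb')=\{i:h_i^\Bb(\ol\gamma(\ol t_1))=0\}$.}

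Indeed, both sets of indices consist of the $i$ for which $h_i\circ\gamma$ has a root infinitely close to $t_1$. This gives the second condition in \eqref{prec}. The first one holds with $\Theta:=1/\rho$, by the Taylor expansion at $t_1$.

\begin{lem}\label{tree}
Let $\gamma$ and $\Bb$ be as above and let $a<b$ be real.
\begin{itemize}
\item[(i)] If $\gamma([a,b])\subset\Ss$ and $\gamma(a),\gamma(b)$ are deep in $\p,\p'$, then $\p\sim_\Bb\p'$.
\item[(ii)] If $\gamma$ is an exit, $a\geq0$ and $\gamma(a)$ is deep in $\p$, then $(\Bb,\p)$ is $d$-free.
\item[(iii)] If $\gamma$ is an exit, then $\gamma(0)$ is $d$-free.
\end{itemize}
\end{lem}
\begin{proof}
(i) We use induction on the largest number of distinct roots that are infinitely close to one real number. It suffices to compare the chambers $\p,\p'$ on the two sides of a real zero $t_0$ of $\prod_ih_i^\Bb\circ\ol\gamma$. Let $Z$ be the set of roots infinitely close to $t_0$, let $t_1$ be the real part of one of them, and let $\rho:=\max_{z\in Z}|z-t_1|$. Lemma~\ref{twin}, applied to $\ol\gamma(t_0-t)-\ol\gamma(t_0)$, shows that $\p,\p'$ are $I$-twins in $\Bb$ for $I:=\{i:h_i^\Bb(\ol\gamma(t_0))=0\}$.

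If $\rho=0$, then (L1) applies to $c:=\gamma(t_1)$. Otherwise consider $\gamma_1(\theta):=\gamma(t_1+\rho\theta)$ and its box $\Bb'$. For large real $\theta$ the points $\gamma_1(-\theta),\gamma_1(\theta)$ are deep in $\p,\p'$. The finite roots of $\gamma_1$ come from $Z$. By the choice of $t_1$ and $\rho$ they are not all infinitely close to one real number. So $\p\sim_{\Bb'}\p'$ by induction. By \ref{zoom} and Lemma~\ref{twin}, applied to $\ol\gamma_1(-1/t)$, the pair stretches from $\Bb'$ to $\Bb$ with $C=d$. Now (L2) applies.

(ii) We use induction on the number of infinite roots. By (i) and (F2) we may assume that $\gamma(t)$ is deep in $\p$ for all large real $t$. Then $\p$ is its own $I(\Bb)$-twin in $\Bb$. If there are no infinite roots, then $\p=\p_0$ and (F1) applies. Otherwise let $T$ be their least modulus, and let $\Bb^+$ be the box of $\gamma(Tt)$. This path is deep in $\p$ for small real $t>0$, so $(\Bb^+,\p)$ is $d$-free by induction. By \ref{zoom} and Lemma~\ref{twin}, rule (F3) applies.

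(iii) Rescale time so that no non-zero root is finite, and apply (ii) with $a=1$.
\end{proof}

When the initial point is close to essentially one wall, it need not be deep.

\begin{lem}\label{wall}
Let $\gamma$ be an exit of degree $\leq d$ with $\gamma(0)\in\p$. Put $\Bb:=\Bb(\gamma)$ and $I:=\{i:h_i^\Bb(\ol\gamma(0))=0\}$. Suppose that there are a real affine function $x$ and real numbers $c_i\neq0$ with $\|h_i-c_ix\|_\Bb\ll x(\gamma(0))$ for $i\in I$. Then $(\Bb,\p)$ is $d$-free.
\end{lem}
\begin{proof}
For small real $t>0$ the point $\gamma(t)$ is deep in a chamber $\p'$, and $(\Bb,\p')$ is $d$-free. Suppose $\p'\neq\p$. For $0<\rho\ll1$ let $\Bb_\rho$ be the box of $\gamma(\rho\theta)$. On $\Bb_\rho$ the $h_i$ with $i\notin I$ keep their sign and order. In $\Bb_\rho$ and in $\Bb$, each $h_i$ with $i\in I$ has the same reduction as $c_ix$, up to a positive factor. Hence only $\p$ and $\p'$ can be visible in $\Bb_\rho$, and both are visible in $\Bb$.

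Between two consecutive orders of roots the path stays in one chamber. So for some $\rho\ll1$ the point $\gamma(\rho\theta)$ is deep in $\p$ for small real $\theta>0$ and in $\p'$ for large real $\theta$. Then $\p\sim_{\Bb_\rho}\p'$, $I(\Bb_\rho)=I$ and $\Bb_\rho\prec_d\Bb$. Lemma~\ref{twin}, applied to a line transversal to the wall, shows that $\p,\p'$ are $I$-twins in both boxes. Apply (L2) and (F2).
\end{proof}

\subsection{From free pairs to exits}
A \emph{$\Bb$-path} on a compact interval $J$ with real ends is a polynomial path $\beta$ with coefficients in $\Bb$ such that $\beta(J)\subset\Ss$ and both end points are deep. Let $E_\beta\in\Oo[t]$ be the product of the factors $(t-z)^2$, where $z$ runs with multiplicity over the roots of $h_*\circ\beta$ that are infinitely close to $J$. All roots of $\ol E_\beta$ are interior to $J$, and $|h_i\circ\beta|\geq\delta E_\beta\|h_i\|_\Bb$ on $J$ for some $\delta$. Therefore:

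\subsubsection{}\label{stable}
\emph{If $g\in\vec\Bb[t]$ and $|\ol g|$ is small enough on $J$, then $\beta(t)$ and $(\beta+E_\beta g)(t)$ lie in the same cell for every $t\in J$.}

The next lemma combines interpolation with Weierstrass approximation. Polynomial paths inside real semialgebraic sets are obtained by similar means in \cite{fu5}.

\begin{lem}\label{join}
Let $\alpha$ have coefficients in $\Bb$, with $\alpha(1)$ deep in $\p$. Let $\beta$ be a $\Bb$-path on $[2,3]$ with $\beta(2)\in\p$. Let $E\in\Oo[t]$ be monic with $\ol E>0$ on $[1,+\infty[$, and let $\veps>0$. There are $g_1,g_2\in\vec\Bb[t]$, with $|\ol g_1|\leq\veps$ on $[0,1]$ and $|\ol g_2|\leq\veps$ on $[2,3]$, such that $\alpha+Eg_1=\beta+E_\beta g_2$ and this path is deep in $\p$ on $[1,2]$.
\end{lem}
\begin{proof}
The resultant of $E$ and $E_\beta$ is a unit of $\Oo$. So some $\gamma_0$ with coefficients in $\Bb$ is congruent to $\alpha$ modulo $E$ and to $\beta$ modulo $E_\beta$. Let $\omega:[0,3]\to\R^n$ follow $\ol\alpha$, then the segment from $\ol\alpha(1)$ to $\ol\beta(2)$, and then $\ol\beta$. The quotient $(\omega-\ol\gamma_0)/(\ol E\,\ol E_\beta)$ extends continuously to $[0,3]$. If the real polynomial path $g$ approximates it well enough, then $\gamma_0+EE_\beta g$ is the required path.
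\end{proof}

\begin{lem}\label{stretch}
Suppose that $\p,\p'$ stretches from $\Bb'$ to $\Bb$. Let $\alpha(\theta)$ have coefficients in $\Bb'$, with $\alpha(1)$ deep in $\p$. Let $E\in\Oo[\theta]$ be monic of degree $e$ with $\ol E>0$ on $[1,+\infty[$. Let $D\geq\deg(\alpha)$ and $\veps>0$. There are $T\gg1$, an integer $d$ and $\Pi\in\vec\Bb'[\theta]$, with $|\ol\Pi|\leq\veps$ on $[-1,1]$, such that $\gamma:=\alpha+E\Pi$ has the following properties, where $t:=\theta/T$.
\begin{itemize}
\item[(a)] $T^D\vec\Bb'\subset\mm\vec\Bb$ and $T^{-d}\vec\Bb\subset\mm\vec\Bb'$.
\item[(b)] $\gamma(Tt)$ has coefficients in $\Bb$, and $\gamma(T)\in\Bb$ is deep in $\p$.
\item[(c)] For some $\delta$, all $i$ and $1\leq\theta\leq T$,
$$
\sigma_i(\p)h_i(\gamma(\theta))\geq\delta\big(\theta^D\wid_{\Bb'}(h_i)+t^d\wid_\Bb(h_i)\big).
$$
\end{itemize}
If moreover $\alpha(-1)$ is deep in $\p'$ and $\ol E>0$ on $]{-\infty},-1]$, we can also ensure that $\gamma([-T,-1])\subset\p'$ and that $\gamma(-T)\in\Bb$ is deep.
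\end{lem}
\begin{proof}
Put $I:=I(\Bb')$. Take the axes and signs that exhibit $\p,\p'$ as twins in each box, and set
\begin{equation}\label{mono}
\beta_1(\theta):=\sum_j\delta_0^j\theta^{k_j}\rho_j'v_j',\qquad\beta_2(t):=\sum_j\delta_0^jt^{l_j}\rho_jv_j.
\end{equation}
Here $k_1\geq\cdots\geq k_n\geq0$ and $1\leq l_1\leq\cdots\leq l_n$ have the parities given by the signs, and $\delta_0>0$ is a small real number. For $|\theta|\geq1$ and $|t|\leq1$, the first non-zero term of $\vec h_i(\beta_1(\theta))$, and that of $\vec h_i(\beta_2(t))$, dominates the others. Hence there is a real $\delta_1>0$ such that, for $i\in I$ and $1\leq\theta\leq T$,
\begin{equation}\label{signs}
\sigma_i(\p)\vec h_i(\beta_1(\theta))\geq\delta_1\|h_i\|_{\Bb'},\quad\sigma_i(\p)\vec h_i(\beta_2(t))\geq\delta_1t^{l_n}\|h_i\|_\Bb,\quad E(\theta)\geq\delta_1\theta^e.
\end{equation}
Choose a real $\kappa>1$ such that $\alpha$ is deep in $\p$ on $[1,\kappa^2]$, and define
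$$
\Pi:=(\theta/\kappa)^{2a}\beta_1(\theta)+\veps'T^{-e}t^{2b}\beta_2(t).
$$
We choose the constants in the following order. On $[-1,1]$ the first summand tends to $0$ as $a\to\infty$, whereas $(\theta/\kappa)^{2a}\geq\theta^a$ for $\theta\geq\kappa^2$. Take $a>D$ so large that this summand has norm $\leq\veps$ on $[-1,1]$ and, after multiplication by $E$, contributes at least $2|h_i(\alpha(\theta))|$ to $\sigma_i(\p)h_i(\gamma(\theta))$ for $\theta\geq\kappa^2$ and $i\in I$. With $\Theta$ and $C$ as in \eqref{prec}, take $q>e+2a+k_1$, $T:=\Theta^{1/q}$, $2b>Cq$ and $d:=e+2b+l_n$. Then (a) holds, and the second summand of $\Pi$ lies in $\mm\vec\Bb'[\theta]$.

As polynomials in $t$, both $\alpha-\alpha(0)$ and $E$ times the first summand have coefficients in $\mm\vec\Bb$, and $T^{-e}E(Tt)\in\Oo[t]$ reduces to $t^e$. So $\gamma(Tt)$ has coefficients in $\Bb$. For $i\notin I$ we have $h_i(\alpha(0))\asymp\|h_i\|_\Bb$. If the real number $\veps'>0$ is small, then $h_i(\gamma(\theta))/h_i(\alpha(0))\geq1/2$ for these $i$ and $|\theta|\leq T$. Together with (a), this gives (c) for $i\notin I$. For $i\in I$, (c) follows from \eqref{signs} and the choice of $\kappa$ and $a$. These estimates also show that $\gamma(T)$ is deep. The negative side is treated in the same way, with the same $\Pi$.
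\end{proof}

\subsubsection{}\label{bpath}
\emph{If $\p\sim_\Bb\p'$, there is a $\Bb$-path from $\p$ to $\p'$.}

The existence of a $\Bb$-path is reflexive and symmetric. It is transitive by Lemma~\ref{join}, with $E:=E_\alpha$, and \ref{stable}. In case (L1) take $c+\veps\beta_2(t)$ on $[-1,1]$, with $\beta_2$ as in \eqref{mono} and $\veps$ small. In case (L2) apply Lemma~\ref{stretch} to a $\Bb'$-path $\alpha$ on $[-1,1]$, with $E:=E_\alpha$, and use \ref{stable}.

A path $\gamma$ is an \emph{exit from time $s$} if $t\mapsto\gamma(s+t)$ is an exit. The parameter $y$ in the following statement will be needed in Section~\ref{s5}.

\begin{prop}\label{spray}
Let $(\Bb,\p)$ be free, and let $a\in\Bb$ and $b\in\vec\Bb$ be such that $a+tb$ is deep in $\p$ for all small real $t>0$. There are a path $\gamma\equiv a+tb\bmod t^2$ with coefficients in $\Bb$ and $\varphi\in\Oo[t]$ with $\varphi(0)=1$ such that:
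\begin{itemize}
\item[(i)] For each real $t_1>0$ there is $\delta$ such that $\gamma+\varphi y$ is an exit from time $t_1$ whenever $|y|_\Bb\leq\delta$.
\item[(ii)] If $a\in\Ss\cap\cl(\p)$, then $\gamma$ is an exit.
\end{itemize}
In particular, every free point has an exit.
\end{prop}
\begin{proof}
We first prove the following claim by induction on the derivation of the free pair.

\emph{Let $\alpha$ have coefficients in $\Bb$, with $\alpha(1)$ deep in $\p$. Let $E\in\Oo[t]$ be monic with $\ol E>0$ on $[1,+\infty[$, let $D\geq\deg(\alpha)$ and let $\veps>0$. There are $g\in\vec\Bb[t]$ with $|\ol g|\leq\veps$ on $[0,1]$, $\varphi\in\Oo[t]$ with $\varphi(0)=1$, and $\delta$, such that $\alpha+Eg+\varphi y$ is an exit from time $1$ for all $y\in\vec\Bb[t]$ of degree $\leq D$ with coefficients of norm $\leq\delta$.}

By rescaling, the time $1$ may be replaced by any positive real number.

\noindent{\sc Case (F1).} There is $u\in\vec\Bb$ such that $\sigma_i(\p_0)\vec h_i(u)$ is positive of the order of $\|h_i\|_\Bb$ for all $i$. Choose $\kappa$ as in Lemma~\ref{stretch}, and take $\varphi:=1$ and $g:=(t/\kappa)^{2k}u$ with $k$ large. On $[1,\kappa^2]$ the path $\alpha+y$ is in $\p_0$, and for $t\geq\kappa^2$ the term $Eg$ dominates it.

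\noindent{\sc Case (F2).} By \ref{bpath} there is a $\Bb$-path $\beta$ on $[2,3]$ from $\p$ to $\p'$. Let $\alpha_1:=\alpha+Eg_1=\beta+E_\beta g_2$ be given by Lemma~\ref{join}, with very small bounds. Apply the claim for $(\Bb,\p')$ at time $3$ to $\alpha_1$ and $EE_\beta$, with a degree bound $\geq D+\deg(E_\beta)$ and a very small $\veps'$. We obtain $g'$ and $\varphi'$. Put $g:=g_1+E_\beta g'$ and $\varphi:=\varphi'E_\beta/E_\beta(0)$. For small $y$, the path $\alpha+Eg+\varphi y$ is deep in $\p$ on $[1,2]$, stays in $\Ss$ on $[2,3]$ by \ref{stable}, and is an exit from time $3$.

\noindent{\sc Case (F3).} Call $\theta$ the variable of $\alpha$, and apply Lemma~\ref{stretch} to stretch from $\Bb$ to $\Bb^+$. Apply the claim for $(\Bb^+,\p)$ to $(\alpha+E\Pi)(Tt)$ and the monic polynomial $t^dT^{-e}E(Tt)$, with a degree bound $\geq D$ and a very small $\veps'$. We obtain $g^+$ and $\varphi^+$. Put
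$$
g(\theta):=\Pi(\theta)+T^{-e}t^dg^+(t),\qquad\varphi(\theta):=\varphi^+(t),\qquad t=\theta/T.
$$
By (a), $g-\Pi\in\mm\vec\Bb[\theta]$ and $y(Tt)\in\mm\vec\Bb^+[t]$. Thus $\alpha+Eg+\varphi y$ is an exit from time $T$. By (c), it stays in $\p$ for $1\leq\theta\leq T$ if $\veps'$ and $\delta$ are small. The claim is proved.

Now apply the claim to $\alpha:=a+tb$ and $E:=t^2$ at a small real time $t_0$, and put $\gamma:=\alpha+t^2g$. We have $\sigma_i(\p)h_i^\Bb(\ol\alpha(t))\geq\delta_1t$ on $[0,t_0]$ for some real $\delta_1>0$. For small $\veps$ the path $\gamma$ is therefore deep at all real times in $]0,t_0]$, which gives (i). Suppose $a\in\cl(\p)$ and $0<t\ll1$. If $h_i^\Bb(\ol a)\neq0$, then $h_i(\gamma(t))$ has sign $\sigma_i(\p)$. Otherwise $\sigma_i(\p)\vec h_i(b)$ is positive of the order of $\|h_i\|_\Bb$, and the same holds. This gives (ii). For a free point $a$, choose $b$ so that $a+b$ is deep.
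\end{proof}

\section{Gluing families of exits}\label{s4}

We now turn exits into a polynomial map. Finitely many families of exits with $N-1$ parameters are inserted into one family of complete paths through a fixed point. The denominators of this family are then absorbed by the time variable.

\begin{prop}\label{glue}
Let $N\in\{n,n+1\}$. Suppose that each $p\in\Ss(\K)$ equals $\gamma(t)$ for some $0\leq t\leq1$ and some exit $\gamma$ whose coefficients generate a field of transcendence degree $\leq N-1$ over $\R$. Then $\Ss$ is a polynomial image of $\R^N$.
\end{prop}

\subsection{Proof of Proposition \ref{glue}}
We divide it into five steps.

\subsubsection{Finitely many families}
Fix $p\in\Ss(\K)$. If $\R(p)$ has transcendence degree $\leq N-1$, we may assume by transfer that $p=\gamma(0)$. In all cases choose $w^0\in\K^{N-1}$, algebraically independent over $\R$, such that the coefficients of $\gamma$ are algebraic over $\R(w^0)$. Then $\gamma=\Phi(w^0,\cdot)$ for a real continuous semialgebraic family $\Phi$ of exits, defined on an open set $W\subset\R^{N-1}$.

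If $\R(p)$ has transcendence degree $>N-1$, then $N=n$. The coordinates of $(w^0,t)$ are then algebraically independent over $\R$ and algebraic over $\R(p)$. Thus $(w^0,t)$ is the value at $p$ of a real semialgebraic map, and $\Phi$ is injective on an open band of a cylindrical decomposition that contains $(w^0,t)$. After shrinking $W$ and changing time affinely, this band is $W\times{]0,1[}$. So $p\in X(\K)$ for a set $X$ of one of two kinds:
$$
X=\Phi(W\times\{0\}),\qquad\text{or}\qquad X=\Phi(W\times{]0,1[})\ \text{ with $\Phi$ injective there.}
$$

Next we eliminate inequalities by adjoining square roots. The graph of the family contains a set, defined by equations and strict inequalities $g_j>0$, that contains $(w^0,\gamma)$. Adjoin to $\R(w^0)$ the coefficients of $\gamma$ and the $\sqrt{g_j(w^0,\gamma)}$. The resulting field is isomorphic to $\R(w)[z]/(q)$, with $q\in\R[w,z]$ monic in $z$. We obtain $g\in\R[w]\setminus\{0\}$ and $\Phi_z\in\R[w,1/g][z,t]^n$ such that, for real $w$ with $g(w)\neq0$:
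\begin{itemize}
\item the roots of $q(w,\cdot)$ are simple, and the leading coefficient of $h_*\circ\Phi_z$ in $t$ vanishes at none of them;
\item if $z$ is a real root, then $w\in W$ and $\Phi_z(w,\cdot)=\Phi(w,\cdot)$.
\end{itemize}
Replace $W$ by the set of $w$ such that $g(w)\neq0$ and $q(w,\cdot)$ has a real root. Its extension still contains $w^0$. By saturation, finitely many of the resulting sets $X_\alpha$ cover $\Ss$. Denote their data by $\Phi_\alpha,W_\alpha,q_\alpha,g_\alpha$.

\subsubsection{Avoiding the poles of the other families}\label{copies}
Let $k_1$ be the field generated by the coefficients of the $g_\alpha$. Replace each family by $2N$ copies, translated by vectors $w_{\alpha,j}\in\R^{N-1}$ whose coordinates are all algebraically independent over $k_1$. Let $g$ now be the product of all the translated $g_\alpha$, and put $U:=\{g\neq0\}$. We claim: \emph{if $g_\alpha(w)\neq0$, then $w+w_{\alpha,j}\in U$ for some $j$.}

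Otherwise, for each $j$ there is $(\beta,i)\neq(\alpha,j)$ with $g_\beta(w+w_{\alpha,j}-w_{\beta,i})=0$. These pairs are the edges of a graph with at least $2N$ non-isolated vertices, so $N$ of them form a forest. The corresponding differences have $N(N-1)$ algebraically independent coordinates over $k_1$. Over $k_1(w)$ their transcendence degree drops by at least $N$. This is impossible, as $w$ has $N-1$ coordinates.

Hence $\Ss$ is still covered if each copy is restricted to parameters in $U$. Add one more family, constantly equal to an exit from a point $p_0\in\Ss$, with $q:=z$. Number the families $0,1,2,\ldots$, starting with this one. Take a polynomial $r(w)$ greater than the moduli of all roots of all the $q$, and shift the variable $z$ of the $l$th family by $2lr(w)$. For $w\in U$ the roots of the different $q$ are now distinct. We call them \emph{nodes}.

\subsubsection{Interpolation}
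Let $d$ bound the degrees of all the exits, and let $u$ be interior to the recession cone of $\p_0$. For each node $z$, let $E_z(t)$ be the monic polynomial proportional to $t^{2d+2}(t-1)^2h_*(\Phi_z(w,t))^2$, and let $e_z>d+1$ be its degree. For $\Lambda>0$ put
$$
\widehat E_z(\tau):=\Lambda^{-e_z}E_z(\Lambda(\tau-z)^2),\qquad\widehat E:=\prod_z\widehat E_z.
$$
As $\Lambda\to+\infty$ we have $\widehat E_z\to(\tau-z)^{2e_z}$, so these polynomials become pairwise coprime. Let $G(\tau)$ be the path of degree $<\deg(\widehat E)$ that is congruent to $\Phi_z(w,\Lambda(\tau-z)^2)$ modulo $\widehat E_z$ for every node $z$. Its coefficients are $O(\Lambda^d)$. Define
$$
F:=G+\Lambda^{d+1}\widehat Eu.
$$
The construction is symmetric in the roots of each $q$. Thus the coefficients of $F$ are real rational functions of $(w,\Lambda)$. They have a common denominator that does not vanish when $w\in U$, $\Lambda>0$ and the $\widehat E_z$ are pairwise coprime.

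\subsubsection{Choice of $\Lambda$}
We claim: \emph{for large $\Lambda$, uniformly for $w$ in a compact subset of $U$, the path $F$ maps $\R$ into $\Ss$.}

Outside small fixed neighborhoods of the real nodes we have $\widehat E(\tau)\geq\delta(1+|\tau|)^{\deg(\widehat E)}$, so $F(\tau)\in\p_0$ for large $\Lambda$. Near a real node $z$ put $t:=\Lambda(\tau-z)^2$. Then
\begin{equation}\label{near}
F(\tau)=\Phi_z(w,t)+\Lambda^{d+1-e_z}E_z(t)\big(c(\tau)u+O(1/\Lambda)\big),
\end{equation}
where $c:=\widehat E/\widehat E_z$ lies between positive constants. There is $T\geq1$, locally uniform in $w$, such that $\Phi_z(w,t)\in\p_0$ for $t\geq T$. For these $t$ the last term of \eqref{near} is in the recession cone of $\p_0$, so $F(\tau)\in\p_0$. For $t\leq T$ it is $O(|h_*(\Phi_z(w,t))|/\Lambda)$, so $F(\tau)$ lies in the same cell as $\Phi_z(w,t)$. This proves the claim.

Put $\chi(w):=1+|w|^2+g(w)^{-2}$. We require in addition that the last term of \eqref{near} have norm $\leq1/\chi(w)$ for $0\leq t\leq1$. All our requirements hold for $\Lambda>\Lambda_0(w)$, where $\Lambda_0$ is semialgebraic and locally bounded on $U$. As $\chi$ is proper on $U$, we have $\Lambda_0<M\chi^k$ for some $M$ and $k$. Substitute $\Lambda:=M\chi^k$. We get a map $F(w,\tau)$, polynomial in $\tau$, with
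$$
F(U\times\R)\subset\Ss\qquad\text{and}\qquad F(w,0)=p_0.
$$
Its coefficients have a common denominator $Q(w)$ that vanishes exactly on $\{g=0\}$. Hence $f(w,s):=F(w,Q(w)^2s)$ is a polynomial map. It equals $p_0$ when $g(w)=0$, and $f(\R^N)=F(U\times\R)$.

\subsubsection{The image is $\Ss$}
Consider one of the families $\Phi$, with parameters in $W\cap U$, which is open and closed in $U$. Let $z(w)$ be its largest real node, and put $\widetilde\Phi(w,t):=F(w,z(w)+\sqrt{t/\Lambda(w)})$. This map is continuous. By \eqref{near} it coincides with $\Phi$ at $t=0$ and $t=1$, which settles the families of the first kind.

For the second kind let $\Omega:=(W\cap U)\times{]0,1[}$ and $y\in\Phi(\Omega)$. As $\Phi$ is injective, hence open, $|\Phi-y|$ has a positive lower bound outside a compact subset of $\Omega$. Also $\widetilde\Phi-\Phi$ tends to $0$ outside the compact subsets of $\Omega$. So the preimage of $y$ under the linear homotopy from $\Phi$ to $\widetilde\Phi$ is compact. The Brouwer degree of $\widetilde\Phi$ over $y$ is therefore $\pm1$, and $y\in\widetilde\Phi(\Omega)$. By \ref{copies} we conclude $f(\R^N)=\Ss$.\qed

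\subsection{Proof of Theorem \ref{main1}}
The implication (ii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(iii) is Lemma~\ref{nec}. Fix $\p_0$. By transfer and saturation, (iii) holds if and only if every point of $\Ss(\K)$ has an exit. This is equivalent to (iv) by Lemma~\ref{tree}(iii) and Proposition~\ref{spray}. If $p$ has an exit, it has one whose coefficients are algebraic over $\R(p)$. So Proposition~\ref{glue} with $N=n+1$ gives (iii)$\Rightarrow$(ii).\qed

\section{Polynomial images of $\R^n$}\label{s5}

This section proves Theorem~\ref{main2}. The conditions are necessary by Lemmas~\ref{nec} and \ref{tree}. Assume that they hold, so that every point of $\Ss(\K)$ has an exit. We check the hypothesis of Proposition~\ref{glue} for $N=n$. Only points $p\in\Ss(\K)$ whose coordinates are algebraically independent over $\R$ need attention. The plan is to find a free box around $p$ whose widths depend on only $n-1$ coordinates, and to sweep it by nearly parallel exits.

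\subsection{Coordinates adapted to the point}
Choose real affine coordinates $x_1,\ldots,x_n$ such that, with $x_0:=1$, the elements $x_0(p),\ldots,x_n(p)$ are positive of pairwise distinct orders. Add the hyperplanes $\{x_l=0\}$ as in \ref{refine}. Boxes, chambers and exits refer from now on to the enlarged family. Let $\p\subset\Ss$ be the chamber of $p$.

Call a point $q$ \emph{ordered} if its coordinates are positive and $x_l(q)\geq Rx_{l'}(q)$ whenever $x_l(p)\gg x_{l'}(p)$. Here $R$ is an integer so large that each $h_i=\sum_lc_{il}x_l$ is then within a factor $2$ of its leading term. Ordered points lie in $\p$. An ordered point $q$ of a box $\Bb$ is deep if $\wid_\Bb(x_l)\lesssim x_l(q)$ for all $l$.

Let $k_0\subset\R$ be a countable real closed field over which the $h_i$ and $x_l$ are defined. Choose positive reals $\lambda_1,\ldots,\lambda_n$ that are algebraically independent over the countable field of standard parts of $k_0(p)\cap\Oo$. Let $p^*$ be the point with $x_l(p^*)=\lambda_lx_l(p)$. By the choice of the $\lambda_l$:

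\subsubsection{}\label{gauss}
\emph{The value at $p^*$ of a non-zero polynomial of $k_0[x_1,\ldots,x_n]$ has the order of its largest term.}

Given an index $j\geq1$, write points as $(w,x_j)$, where $w$ collects the other $n-1$ coordinates. Let $w^0$ and $w^*$ be the values of $w$ at $p$ and $p^*$, and let $k\subset\K$ be the real closure of $k_0(w^*)$. A \emph{monomial} is a function $cw^\alpha$ with $c>0$ real and $\alpha\in{\mathbb Q}^{n-1}$. By \ref{gauss}, every positive element of $k$ has the order of a monomial at $w^*$, or equivalently at $w^0$.

The index $j$ is \emph{huge} (respectively \emph{tiny}) if $x_j(p)$ is larger (respectively smaller) than all monomials at $w^0$. If one index is huge or tiny, no other index is. If $j$ is tiny, then $(w^0,0)$ and $(w^*,0)$ lie in the same $(n-1)$-dimensional cell of $\cl(\p)$. We call $j$ \emph{bad} if it is huge, or if it is tiny and this cell is disjoint from $\Ss$.

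\subsection{Choice of a direction}\label{direction}
We claim: \emph{there are an index $j$ that is not bad and an exit $\gamma$ from $p^*$ such that}
\begin{equation}\label{first}
\osc(x_l\circ\gamma)\lesssim x_l(\gamma(0))\ \text{ for all $l$},\qquad\osc(x_j\circ\gamma)\asymp x_j(\gamma(0)).
\end{equation}
After rescaling time, any exit from $p^*$ satisfies \eqref{first} for some index. So we may assume that there is a bad index $j$, and we look for an exit that satisfies \eqref{first} for another one.

Say that $(w,x)$ is \emph{like $p^*$} if $w-w^*$ is infinitesimal over $k$ and $x>0$ is infinite over $k$ (if $j$ is huge) or infinitesimal over $k$ (if $j$ is tiny). Such a point satisfies the same polynomial inequalities over $k_0$ as $p^*$. Once the degree and integer constants are fixed, \eqref{first} is a semialgebraic condition over $k_0$. So it suffices to find the exit from a point like $p^*$.

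If $j$ is huge, let $\gamma$ be any exit from $p^*$. If $j$ is tiny, then $a:=(w^*,0)$ is a generic point of a missing facet of the original family, on the side of $\p$. As this facet is ruled, \eqref{graze} with $\eta$ infinitesimal over $k$, together with \ref{refine}, provides an exit $\gamma$ from a point like $p^*$ such that $\osc(\gamma)\asymp1$ and $\osc(x_j\circ\gamma)$ is infinitesimal over $k$.

In both cases rescale time so that
$$
\max_{l\neq j}\ \osc(x_l\circ\gamma)/x_l(p^*)=1,
$$
and let $\Bb:=\Bb(\gamma)$. In the tiny case the rescaling factor is bounded by an element of $k$, so $\|x_j\|_\Bb$ is infinitesimal over $k$. Lemma~\ref{wall} applies with $x:=x_j$. Indeed, in the tiny case its set $I$ contains at most the index of the hyperplane $\{x_j=0\}$. In the huge case every $h_i$ with $i\in I$ involves $x_j$, and its other terms are bounded on $\Bb$ by an element of $k$. Hence $(\Bb,\p)$ is free.

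There is a deep point $q\in\Bb$ like $p^*$. If $\wid_\Bb(x_j)\lesssim x_j(\gamma(0))$, take $q:=\gamma(0)$. Otherwise take $q:=\gamma(0)+\wid_\Bb(x_j)v$, where $v$ is the first axis with $\vec x_j(v)\neq0$, scaled so that $\vec x_j(v)=1$. In the tiny case this moves $w$ infinitesimally over $k$. In the huge case it does not move $w$, because the other coordinates have widths $\ll\wid_\Bb(x_j)$.

Finally, choose $l\neq j$ and $b\in\vec\Bb$ with $\vec x_l(b)\asymp x_l(q)$. Proposition~\ref{spray}(ii), applied to $q$ and $b$, gives an exit that satisfies \eqref{first} for the index $l$. The claim is proved.

\subsection{A free box with monomial widths}
Take $j$ and $\gamma$ as in \ref{direction}. The box $\Bb(\gamma)$ has an axis $v\in k_0^n$ with $\vec x_j(v)=1$ and radius $\asymp x_j(p)$. By \eqref{first}, $\vec x_l(v)=0$ whenever $x_l(p)\ll x_j(p)$. Replace $x_l$ by $x_l-\vec x_l(v)x_j$ for $l\neq j$, without changing the family of hyperplanes. The coordinates of $p$ and $p^*$ get multiplied by elements of $1+\mm$, so \ref{gauss} persists and $j$ is still not bad. Redefine $R$, $w$ and $k$ accordingly. Now $v=(0,1)$.

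Choose $e_0\in k$ with $e_0>x_j(p^*)$, which is possible because $j$ is not huge. If $x_j(p)$ has the order of a monomial, take $e_0\asymp x_j(p)$. For a large integer $R'$, let $Z$ be the set of $e\in{]0,e_0[}$ such that $(w^*,e)$ is ordered and has an exit $\gamma_1$ of degree $\leq\deg(\gamma)$ with
$$
|\vec h_i(v)|\,e/R'\leq\osc(h_i\circ\gamma_1)\leq R'|h_i(\gamma_1(0))|\qquad\text{for all $i$.}
$$
This set is semialgebraic over $k$ and contains $x_j(p^*)$, which is transcendental over $k$. So it contains an open interval around $x_j(p^*)$ with ends in $k$. Let $e_1\in k$ be its midpoint, so that $e_1\geq x_j(p^*)/2$, and choose the corresponding $\gamma_1$ with coefficients in $k$.

The point $\gamma_1(0)$ is deep, so $(\Bb(\gamma_1),\p)$ is free by Lemma~\ref{tree}(ii). This box has widths of monomial orders. It contains $p^*$, since $e_1v\in\vec\Bb(\gamma_1)$. By Lemma~\ref{inv}, \emph{the pair $(\Bb,\p)$ is free for $\Bb:=p+\vec\Bb(\gamma_1)$}. Moreover,
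$$
\wid_\Bb(x_j)\asymp e_1,\qquad e_1v\in\vec\Bb,\qquad\wid_\Bb(x_l)\lesssim x_l(p)\ \text{ for }l\neq j,
$$
and $e_1\lesssim x_l(p)$ whenever $x_l(p)\gg x_j(p)$.

Take $v$ as one of the axes of $\Bb$, and take the other axes $v_l$ in $\{\vec x_j=0\}$. The radii can be taken to be values $e(w^0)$ and $\rho_l(w^0)$ of monomials. Let $|\cdot|_w$ be the norm defined by the radii $e(w)$ and $\rho_l(w)$. If $|w-w^0|_{w^0}\leq\delta$ with $\delta$ small, these radii differ from their values at $w^0$ by factors $1+O(\delta)$.

If $x_j(p)\ll e_1$, put $\mu:=0$. Otherwise put $\mu:=1$, and choose the coefficient of $e$ so that $x_j(p)/e(w^0)\in1+\mm$. This quotient is not $1$, by algebraic independence. In both cases, with a suitable sign,
$$
p=a(w^0)+\tau b(w^0),\qquad a(w):=(w,\mu e(w)),\quad b(w):=(0,\pm e(w)),\quad0<\tau\ll1.
$$
For small real $t>0$ the point $a(w^0)+tb(w^0)$ is ordered and deep in $\p$.

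\subsection{A real family that is continuous near $p$}
Fix a small $\veps$. Apply Proposition~\ref{spray} to $a(w^0)$ and $b(w^0)$, and take $y:=a(w)-a(w^0)$. We obtain a polynomial path $\gamma_2$, a polynomial $\varphi$, an arbitrarily small real $t_1>0$ and a small $\delta$ with the following property. For $|w-w^0|_{w^0}\leq3\delta$, the path $\Phi:=\gamma_2+\varphi\,a(w)$ satisfies
\begin{equation}\label{prop}
|\Phi(t)-a(w)-tb(w)|_w\leq\veps t\ \text{ on }[0,t_1],\qquad\Phi\text{ is an exit from time }t_1.
\end{equation}
The coefficients of $\gamma_2$ and $\varphi$ lie in $\K$. We have to replace them by real semialgebraic functions of $w$ without losing continuity.

Consider the real semialgebraic set of those $w$ for which some pair $(\gamma_w,\varphi_w)$, of the same degrees, makes $\gamma_w+\varphi_w\,a(w')$ satisfy \eqref{prop} at $w'$ whenever $|w'-w|_w\leq\delta$. Its extension to $\K$ contains the ball $|w-w^0|_{w^0}\leq\delta$. Choose the pairs semialgebraically over $\R$. This choice is continuous outside a hypersurface $\{g=0\}$.

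Write $w=w^0+\sum_lu_l\rho_l(w^0)v_l$. Divided by its largest coefficient, $g$ is a polynomial in $u$ with non-zero reduction. Take a real vector $\xi$ with $|\xi|\leq\delta/4$ at which this reduction does not vanish, and put
$$
w^+:=w+\sum_l\xi_l\rho_l(w)v_l,\qquad\Phi(w,t):=\gamma_{w^+}(t)+\varphi_{w^+}(t)\,a(w).
$$
The map $\Phi$ is semialgebraic over $\R$. If $u$ is infinitesimal, then $g(w^+)\neq0$ and $|w-w^+|_{w^+}\leq\delta$. So \emph{$\Phi$ is continuous and satisfies \eqref{prop} for all infinitesimal $u$}.

\subsection{End of the proof of Theorem \ref{main2}}
On the cube $|(u,t-\tau)|\leq\tau/2$ we have, in the coordinates of $\Bb$,
$$
|\Phi(w,t)-p-L(u,t-\tau)|\leq2\veps\tau.
$$
Here $L$ is the standard part of the differential of $(u,t)\mapsto a(w)+tb(w)$ at the origin. It is triangular, invertible and independent of $\veps$. If $\veps$ was chosen small, Brouwer's fixed point theorem, which holds for continuous semialgebraic maps over $\K$ by transfer, gives a point $(w,t_*)$ of the cube with $\Phi(w,t_*)=p$.

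The path $\beta:=\Phi(w,\cdot)$ is defined over the real closure $k'$ of $\R(w)$, which has transcendence degree $\leq n-1$. It remains to find $s\in k'$, with $0\leq s\leq t_*$, such that $\beta$ is an exit from time $s$. We use \eqref{prop}, with $t_1$ small.
\begin{itemize}
\item If $\mu=1$, then $\beta(t)$ is ordered for $0\leq t\leq t_1$. Take $s:=0$.
\item If $j$ is tiny, then $\beta(t)$ is ordered for $0<t\leq t_1$, and $\beta(0)=(w,0)\in\Ss$ because $j$ is not bad. Take $s:=0$.
\item Otherwise $\beta(t)$ is ordered for $\tau/8\leq t\leq t_1$. Thus $s_0:=\inf\{t\geq0:\beta([t,+\infty[)\subset\Ss\}$ lies in $k'$ and is at most $\tau/8$. If $s_0>0$, take $s:=2s_0$. If $s_0=0$, take for $s$ the value at $w$ of a monomial smaller than $\tau/2$. It exists because $j$ is not tiny.
\end{itemize}
So $p$ is the value at $t_*-s\in[0,1]$ of the exit $\beta(s+t)$, which is defined over $k'$. Proposition~\ref{glue} shows that $\Ss$ is a polynomial image of $\R^n$. A closed set has no missing facets, so the last assertion follows from Theorem~\ref{main1}.\qed

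\section{Computation of $\pp(\Ss)$}\label{s6}

\subsection{Proof of Theorem \ref{main3}}
There are finitely many choices of $\p_0$, so we fix one. For an integer $C$ consider the following conditions.
\begin{itemize}
\item[(A$_C$)] Every point of $\Ss(\K)$ is $C$-free.
\item[(B$_C$)] For every missing facet $(\p,\Ff)$, with $\Ff\subset\{h=0\}$, and every generic $a\in\Ff(\K)$, there is $s>0$ in $\K$ with the following property. For each $\eta>0$ in $\K$ there is a $C$-free pair $(\Bb,\p)$ such that $\max_i\wid_\Bb(h_i)\gtrsim s$, $\|h\|_\Bb\lesssim\eta$, and $\Bb\cap\p$ contains a point at distance $\lesssim\eta$ from $a$.
\end{itemize}
By Lemma~\ref{tree}(iii) and the proof of Theorem~\ref{main1}, all points are free if and only if (A$_C$) holds for some $C$.

\subsubsection{}
\emph{All missing facets are ruled if and only if {\rm(B$_C$)} holds for some $C$.}

Suppose that all the sets $\Ff_d$ are dense, and let $a$ be generic. Choose $0<\rho\ll1$ with $\rho\ll h_i(a)$ for all $h_i\neq h$. For $\eta\ll\rho$ take $\gamma$ as in \eqref{graze}. Lemma~\ref{wall} applies to $\gamma(\rho t)$ with $x:=h$. This gives (B$_d$) with $s:=\rho^d$.

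Conversely, take $\eta$ infinitesimal over $\R(a,s)$ in (B$_C$). By Proposition~\ref{spray}(ii), the given point of $\Bb\cap\p$ has an exit $\gamma$ with coefficients in $\Bb$. Choosing $b$ with generic reduction, we get $\osc(\gamma)\gtrsim s$. Rescale time so that $\osc(\gamma)=1$. The factor is $\lesssim\max(1,1/s)$, so $\osc(h\circ\gamma)$ stays infinitesimal over $\R(a)$. By transfer to the real closure of $\R(a)$, we have $a\in\Ff_d(\K)$ for $d:=\deg(\gamma)$. Now apply \ref{fd}.

\subsubsection{}
\emph{A $C$-free pair has a derivation whose size is bounded by a computable function of $m$.}

Take a derivation of minimal size. Each use of transitivity involves at most $2^m$ chambers. Along a branch the boxes are nested, so $I(\Bb)$ takes at most $m+1$ values. Suppose that (L2) is used twice on a branch for the same pair of chambers, from $\Bb_2'$ to $\Bb_2$ and higher up from $\Bb_1'$ to $\Bb_1$, with $I(\Bb_2')=I(\Bb_1')$. Multiplying the factors $\Theta$ of the intermediate steps gives $\Bb_2'\prec_C\Bb_1$. So the pair stretches directly from $\Bb_2'$ to $\Bb_1$, against minimality. The same argument bounds the number of uses of (F3), and consecutive uses of (F2) merge.

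\subsubsection{Elimination}
We use the following form of the Denef--Pas theorem \cite{p}, see \cite{ags}. \emph{The theory of real closed fields with a non-trivial convex valuation $\nu$ and an angular component ${\rm ac}$ is complete and eliminates quantifiers. Each formula in field variables $a$, value group variables $o$ and residue field variables $r$ is equivalent to a boolean combination of equations $g_k(a)=0$, linear inequalities in $o$ and the $\nu(g_k(a))$, and polynomial inequalities in $r$ and the ${\rm ac}(g_k(a))$, for finitely many polynomials $g_k$.} The theory is recursively axiomatized, so the elimination is effective. The field $\K$ with the valuation ring $\Oo$ admits an angular component, and is thus a model.

There are finitely many shapes of minimal derivations. For each shape let $o$ list the valuations of the widths of the $h_i$ in all its boxes. The possible systems of axes of a box depend only on how these valuations are ordered. So the twin conditions are finitely many statements about $\R$, which Tarski's algorithm decides. Consequently, the existence of a derivation with data $o$ for the point $a$ is expressed by a formula $\phi(a,o)$ independent of $C$, together with the inequalities
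\begin{equation}\label{rates}
0<\Delta_i\leq C\Delta_l\quad\text{for all $i,l$},\qquad\Delta_i:=\nu(\wid_{\Bb'}(h_i))-\nu(\wid_\Bb(h_i)),
\end{equation}
for each step $\Bb'\prec_C\Bb$. In (B$_C$) we add $\nu(s)$ and $\nu(\eta)$ to the list $o$.

Eliminate quantifiers in the formulas $\phi$. In (B$_C$), the word ``generic'' can now be replaced by the non-vanishing of those $g_k$ that are not identically zero on $\Ff$, because a small perturbation of $a$ keeps their valuations and angular components. A second elimination describes the values that $(\nu(g_k(a)),{\rm ac}(g_k(a)))_k$ takes. Thus (A$_C$) and (B$_C$) become sentences about the value group and the residue field, in which $C$ occurs only in \eqref{rates}.

By completeness we may evaluate these sentences in the field of Hahn series with real coefficients and real exponents. There both the value group and the residue field are $\R$. We obtain formulas of the ordered field $\R$ in the free variable $C$, and they are monotone in $C$. Tarski's algorithm decides whether they hold for large $C$. Theorems~\ref{main1} and \ref{main2} then give $\pp(\Ss)$.\qed

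\subsection{Examples}
We first recover the convex cases.

\begin{cor}\label{cor}
Let $\Ss=\Cc_1\cup\cdots\cup\Cc_r$, where each $\Cc_k$ is a convex polyhedron, or the interior of a convex polyhedron without bounded facets, and has an $n$-dimensional recession cone. Join $k$ and $l$ if the recession cones of $\Cc_k$ and $\Cc_l$ have a common interior point. If this graph is connected, then $\pp(\Ss)=n$.
\end{cor}
\begin{proof}
Let the family of hyperplanes contain those of all the facets, and let $\p_0\subset\Cc_1$ be wide. From a point of $\Cc_k$ follow a ray in a generic direction of its recession cone. Apply Lemma~\ref{push} along a path of the graph from $k$ to $1$, and once more with a direction interior to the recession cone of $\p_0$. This gives an exit of bounded degree.

A missing facet $(\p,\Ff)$ satisfies $\p\subset\Cc_k$ for some open $\Cc_k$, and $\Ff$ lies in a facet of $\cl(\Cc_k)$. Let $v\neq0$ be a recession direction of that facet. The rays of direction $v$ from points of $\p$ stay in $\Cc_k$, and the same procedure turns them into exits by arbitrarily small changes. So $a+tv$ is a limit of such exits for every $a\in\Ff$. Apply Theorems~\ref{main1} and \ref{main2}.
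\end{proof}

For $r=1$ this gives the representations as images of $\R^n$ in \cite{fgu}. The two complements of a convex polyhedron $\pol$ are unions of half-spaces, and two half-spaces are joined unless their normals are opposite. So the graph is connected unless $\pol$ is a layer, and Theorem~\ref{known} follows.

\begin{example}\label{ex1}
For $c>0$ let $\Ss_c\subset\R^2$ be the complement of the three disjoint convex polygons
$$
\{x\geq0,\ y\geq1\},\qquad\{x\geq0,\ y\leq-1\},\qquad[-2,-1]\times[-c,c].
$$
This set is open and connected and contains a half-plane. We claim: \emph{$\pp(\Ss_c)=2$ if $c<1$, and $\pp(\Ss_c)=+\infty$ if $c>1$.}

Let $c<1$ and $c<y_1<1$. From a point $(x_0,y_0)$ with $x_0\geq0$, the path $(x_0+Rt(1-t),\,y_0+t(y_1-y_0))$ stays in $\Ss_c$ for large $R$ and ends in $\{x<-2\}$. From the other points an almost vertical ray does the same. Lemma~\ref{push} turns these paths into exits of bounded degree. Next to every missing facet there are rays parallel to it inside $\Ss_c$, either vertical or pointing left. They too can be turned into exits, so the missing facets are ruled.

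Let $c>1$, and let $(x(t),y(t))$ be an exit of degree $\leq d$ from $(x_0,0)$, with $x_0>0$. Rescale time so that $|y|$ first equals $c$ at $t=1$. Then $x>-1$ on $[0,1]$. By Markov's inequality, $|y|\geq1$ on a subinterval of length $(c-1)/(2cd^2)$. There $-1<x<0$, so $x_0$ is bounded in terms of $c$ and $d$. Thus condition (iii) of Theorem~\ref{main1} fails.
\end{example}

\begin{example}
Let $\Ss\subset\R^2$ be the complement of $[-1,1]^2$ and the two rectangles $\pm[2,3]\times[-2,2]$. Every point of $\Ss$ is the origin of an almost vertical ray in $\Ss$, and Lemma~\ref{push} gives exits of bounded degree. The top edge of the square lies in a bounded component of $\cl(\Ss)\cap\{y=1\}$, so it is not ruled. Hence $\pp(\Ss)=3$.
\end{example}

\end{document}
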